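\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{[#1]_{\rm av}}
\newcommand{\tm}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\E}{{\mathbb E}}

\title{\bf A Limit Law for Non-Self-Averaging Autocorrelation Times of
Potts Models on Quenched Random Gravity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the integrated autocorrelation time of the magnetisation under
single-cluster dynamics is not self-averaging for Potts models on quenched
planar $\Phi^3$ graphs. The result holds for every $q\ge2$ and every inverse
temperature $\beta\ge A\ln q$, with $A$ an absolute constant. We determine the
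master curve: the autocorrelation time converges in law to a
Poisson--Dirichlet average, of index $3/4$, of the relaxation times of baby
universe necks. Jointly, the susceptibility divided by $N^{1/3}$ converges to
a $3/4$-stable variable. The effect seen numerically at the transition by
Janke and Johnston thus occurs on a whole interval of temperatures, where
strong self-averaging would normally be expected. The transition point itself
is not covered.
\end{abstract}

\section{Introduction}

Whether one large sample of a disordered system represents the whole ensemble
is usually judged from the normalised variance
\begin{equation}
R(X)=\av{X^2}/\av{X}^2-1
\end{equation}
of a measured quantity $X$, where $\av{\dots}$ is the disorder average. In the
accepted picture \cite{ah,wd}, $R(X)$ decays as the inverse of the volume $N$
away from a transition. It is expected to stay positive at critical points
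where the disorder is relevant, and $X$ is then called non-self-averaging.

Janke and Johnston \cite{jj} carried this question over to dynamics. They ran
the Wolff algorithm \cite{wolff} for the $q=2,4,10$ Potts models near the
transition on quenched planar $\Phi^3$ graphs with up to $10^4$ sites. The
autocorrelation times had a roughly constant relative width, and their
rescaled cumulative distributions fell on a master curve of unknown form.
Later simulations found a lack of dynamical self-averaging in critical
random-bond models, both for local updates \cite{dy} and for cluster updates
\cite{kv,vat}.

On the rigorous side, a recent preprint obtains a random limiting
autocorrelation function for heat-bath dynamics of the critical
Sherrington--Kirkpatrick model \cite{sk}. There are also relaxation bounds for
Swendsen--Wang dynamics at low temperature and on planar graphs
\cite{mart,ull}, and for Wolff dynamics in one dimension \cite{cg}. We know of
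no earlier proof of non-self-averaging for a cluster algorithm, and of no
derivation of its master curve.

In this paper we give both, for the graphs, the algorithm and the
magnetisation of \cite{jj}, at all $\beta\ge A\ln q$. The cumulative
distribution of the autocorrelation time $\tau$ converges, without rescaling,
to
\begin{equation}\label{master}
F(y)=\frac{4}{3\pi}\arg\Big(\E(\vartheta-y)_+^{3/4}
+e^{3\pi i/4}\,\E(y-\vartheta)_+^{3/4}\Big),
\end{equation}
where $\vartheta$ is a non-constant random variable defined in Sec.~3.

The mechanism is geometrical. The largest baby universes with short necks have
volume of order $N^{2/3}$, a scale familiar from the work of Jain and Mathur
\cite{jm} and from core decompositions of maps \cite{bfss,ab}. Each of them
can take a different colour from the rest of the graph at bounded cost in
energy. A few such universes therefore dominate the fluctuations of the
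magnetisation, and $\tau$ is set by the microscopic shapes of their necks. The
main work is to exclude slow relaxation elsewhere in the graph.

For this we prove a Poincar\'e-type inequality for the Wolff dynamics. It
combines canonical paths \cite{js} with the two-replica disagreement method of
van den Berg \cite{vdb}; related ideas have been applied to single-spin
dynamics in \cite{crv,gs}. Laws of the form (\ref{master}) are known as
distributions of Poisson--Dirichlet means \cite{lam,py,jlp}. What is new is
that the autocorrelation time follows such a law.

Sec.~2 defines the model and proves the basic estimates. Sec.~3 states and
proves the limit theorem, and Sec.~4 discusses its scope.

\section{The Model and Basic Estimates}

A $\Phi^3$ graph without tadpoles or self-energy insertions is dual to a simple
triangulation of the sphere. Let $T$ be a uniform rooted simple triangulation
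with $N$ triangles, $N$ even. Each triangle carries a spin
$\sigma\in\mathbb Z_q$, and each adjacent pair of unequal spins has weight
$e^{-\beta}$. If $n_j$ spins have colour $j$, the magnetisation is
$M=(q\max_jn_j-N)/(q-1)$.

The differences of spins across oriented edges form a $\mathbb Z_q$-valued
flow $\varphi$ on $T$. Our spin observables are invariant under a common shift
of all spins, so they are functions of $\varphi$. Given $\varphi$, declare an
edge \emph{closed} if $\varphi\ne0$ on it, and otherwise independently with
probability $e^{-\beta}$. With $\omega$ the set of closed edges, the pair
$x=(\omega,\varphi)$ has weight $(e^\beta-1)^{-|\omega|}$ \cite{es}. The
\emph{clusters} are the regions into which $\omega$ cuts the sphere. Given
$\omega$, their colours are independent and uniform. Given the rest of
$\omega$, an edge is closed with probability between $e^{-\beta}$ and
$qe^{-\beta}$.

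A Wolff step draws $\omega$, a uniform triangle $o$ and a uniform
$s\in\mathbb Z_q$, and applies the map $S_s$ that adds $s$ to the spins in the
cluster ${\cal C}$ of $o$. This is the convention of \cite{jj}. We write
$\tm{\dots}$ for the equilibrium average at fixed $T$, including auxiliary
variables such as $o$. The transition operator $P$ is reversible and positive
semidefinite, with Dirichlet form
\[
\cE(g)=\frac1{2q}\sum_s\tm{(g-g\circ S_s)^2}.
\]
Let $\|f\|^2$ be the thermal variance of $f$, and let
\begin{equation}\label{var}
\|f\|_*^2=\sum_{t\ge0}\Cov(f,P^tf)=\sup_g\frac{\Cov(f,g)^2}{\cE(g)}\ \ge\ \|f\|^2 .
\end{equation}
The susceptibility and the integrated autocorrelation time, converted to
sweeps as in \cite{jj} with one measurement per flip, are
\begin{equation}\label{tau}
\chi=\frac{\|M\|^2}{N},\qquad
\tau=\frac{\tm{|{\cal C}|}}{N}\left(\frac{\|M\|_*^2}{\|M\|^2}-\frac12\right).
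\end{equation}

Throughout, $\Lambda=q^8$, $p=2qe^{-\beta}$ and $\beta\ge A\ln q$. The
absolute constant $A$ is chosen so that $p$ is below a sufficiently large
fixed negative power of $q$. The letter $Z$ denotes a factor that depends on
the graph and is bounded in probability as $N\to\infty$. It may change from
line to line, but never depends on the variables $r,t,\lambda$ used below.

\paragraph{Two replicas.}
Take independent copies $x,x'$ and put $U=\omega\cup\omega'$. This set is
dominated by bond percolation with parameter $p$. Its connected components are
called \emph{blocks}, and $|K|$ is the number of edges of a block $K$. Given
$U$, the blocks are independent, and the two replicas are exchangeable within
each block.

Two standard consequences will be used \cite{vdb}. The covariance of bounded
local functions is at most a constant times the probability that one block
meets both supports. Also, if two triangulations agree on a ball, their
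marginals on a smaller ball differ by at most the probability that
$p$-percolation joins it to the boundary of the larger one. To see the latter,
put one replica on each graph and exchange the blocks meeting the smaller
ball. We refer to these facts as \emph{locality}.

Now fix $U$ and $o$, and denote conditional quantities by a subscript $U$. A
block $J$ is an \emph{ancestor} of another block $K$, and $K$ a
\emph{descendant} of $J$, if a cycle of $J$ separates $K$ from $o$. By
planarity this is a partial order in which the ancestors of each block form a
chain. Let $D_K$ be the total number of edges in $K$ and its ancestors. Call
$K$ \emph{exposed} if no cycle of $\omega$ in another block separates it
from $o$.

\begin{lemma}\label{erase}
Let $h(x,x')$ have mean zero given $U$ and all blocks other than $K$, and
suppose that it does not depend on the flows in the descendants of $K$. Then,
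for every function $g$ of $\varphi$,
\[
\tm{hg}_U^2\le\Lambda^{D_K}\tm{h^2}_U\,\cE_U(g).
\]
If $h$ vanishes unless $K$ is exposed, $D_K$ may be replaced by $|K|$.
\end{lemma}

\begin{proof}
Let $\bar g$ be the average of $g$ over the flows in the descendants of $K$,
with their closed edges fixed. This averaging commutes with each $S_s$. Hence
$\tm{hg}_U=\tm{h\bar g}_U$ and $\cE_U(\bar g)\le\cE_U(g)$.

An exposed block $J$ can be \emph{erased} as follows. While $\omega\cap J$
contains a cycle, one of its edges has the cluster of $o$ on exactly one side.
Take the first such edge $e$ and apply the shift that makes $\varphi(e)=0$.
Then remove $e$ from $\omega$, and add it to $\omega'$ if it is not already
there. This preserves $U$, does not decrease the weight, and changes $\varphi$
only through the shift. At the end $\omega\cap J$ is a forest, so $\varphi=0$
on $J$.

Define a map $\Phi$ in three stages. Erase the ancestors of $K$ from the
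outermost inwards, erase $K$, and apply one more shift cancelling the sum of
those used for $K$. The closed edges of $K$ affect the action of a shift only
on $K$ and its descendants. The last two stages therefore have no net effect
on any other block. Thus $\bar g\circ\Phi$ does not depend on the initial
state of $K$, and
$\tm{h\bar g}_U=\tm{h(\bar g-\bar g\circ\Phi)}_U$.

Write $D=D_K$. The map $\Phi$ uses at most $D+1$ shifts, and only these change
$\bar g$. The sequence of moves is determined by the initial state of $K$ and
its ancestors, which has at most $(q+1)^{2D}$ values. For each such value the
moves are injective and do not decrease the weight. By Cauchy--Schwarz,
\[
\tm{(\bar g-\bar g\circ\Phi)^2}_U\le(D+1)^2(q+1)^{2D}\,2q\,\cE_U(\bar g)
\le\Lambda^D\cE_U(g).
\]
For the last assertion, work on the event that $K$ is exposed and omit the
first stage.
\end{proof}

Reveal the blocks one at a time, ancestors first. Let $d_Kf$ be the martingale
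increment of $f(x)-f(x')$ at $K$. By exchangeability this difference has mean
zero given $U$, so
\begin{equation}\label{mart}
2\|f\|^2=\Big\langle\sum_K(d_Kf)^2\Big\rangle .
\end{equation}
If $g_K$ are the increments of $g(x)$, then
$\Cov(f,g)=\tm{\sum_K(d_Kf)g_K}$. The shifts act bijectively on each initial
segment of blocks, regardless of the later ones, so they commute with the
conditional expectations. Hence $\sum_K\cE_U(g_K)\le\cE_U(g)$. Applying
Lemma~\ref{erase} to each term and using (\ref{var}), we obtain our main tool:
\begin{equation}\label{main}
\|f\|_*^2\le\Big\langle\sum_K\Lambda^{D_K}(d_Kf)^2\Big\rangle
\le\Big\langle\sum_K\Lambda^{2D_K}(d_Kf)^2\Big\rangle=:\tn f^2 .
\end{equation}

\paragraph{Geometry.}
Let $B_r$ be the set of vertices within distance $r$ of the root vertex. The
\emph{hull} of radius $r$ consists of the triangles meeting $B_{r-1}$ and all
components of their complement except the largest. We use three published
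facts.
\begin{itemize}
\item[(G1)] The number of rooted simple triangulations with $N$ triangles is
$\Omega_N\sim c_0\mu^NN^{-5/2}$, where $\mu^2=256/27$ \cite{tutte}. The number
for an $(m+2)$-gon with $j$ inner vertices is \cite{brown}
\[
\phi_{j,m}=\frac{2(2m+1)!\,(4j+2m-1)!}{(m-1)!\,(m+1)!\,j!\,(3j+2m+1)!}.
\]
\item[(G2)] $T$ converges locally to the simple uniform infinite planar
triangulation (UIPT), which has one end. Given a hull of the UIPT, the
remainder is the UIPT of its boundary polygon \cite{as}. The convergence is
quenched, so the neighbourhoods of finitely many independent uniform roots
converge to independent copies \cite[Lemma 2.1]{stu}.
\item[(G3)] The hull of radius $r$ in the UIPT almost surely has $O(r^5)$
vertices. This is \cite[Theorem 1.1]{angel}, carried over to simple
triangulations by the core relation of \cite[Sec.~7]{as}.
\end{itemize}
By (G1), $\phi_{j,m}/\phi_{j,1}$ equals its limit as $j\to\infty$ times
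$1+O(m^2/j)$ when $m^2\le j$. A given hull with at most $N^{1/3}$ vertices,
having a simple boundary without interior chords, therefore has probability
$1+o(1)$ times its UIPT probability, uniformly. By (G3), the hulls of radius
$N^{1/20}$ in $T$ and in the UIPT can be coupled to agree with probability
$1-o(1)$. Using $|B_r|\le N$ for larger radii gives
\begin{equation}\label{vol}
|B_r|\le Zr^{20}\qquad(r\ge1).
\end{equation}

The \emph{area} of a cycle is the number of triangles on its smaller side,
with ties settled arbitrarily. A \emph{lasso} is a connected subgraph with
exactly one cycle. To \emph{cap} a boundary polygon is to join all its
vertices to one new vertex.

\begin{lemma}\label{count}
Consider sequences $(Y_0,\dots,Y_m)$ of vertex-disjoint lassos with prescribed
numbers of edges $k_0,\dots,k_m$, of total $k$. Require the cycle of $Y_0$ to
have area $a$, and the cycle of $Y_j$ to separate $Y_{j-1}$ from $o$ for
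$j\ge1$. The mean number of such sequences, over $T$ and $o$, is at most
$C^kNa^{-5/2}$, with $C$ absolute.
\end{lemma}

\begin{proof}
Root $T$ at $o$, cut along the lassos and cap every boundary. This gives $m+2$
spheres with $N+2k$ triangles in total. They are simple, since a double edge
could arise only from a lasso edge both of whose ends are leaves. Record the
plane shape of each lasso and a corner in each of its two faces, at a total
cost $C^k$. These corners mark oriented edges in the caps, and the gluing can
be recovered from the marks.

The sphere beyond $Y_0$ has one mark and contains $a_0\in\{a,N-a\}$ original
triangles. Each other sphere has two marks, counting the root, so if it has
$n$ triangles there are at most $C\mu^nn^{-3/2}$ choices for it. Since
$\sum_{i+j=n}(ij)^{-3/2}\le Cn^{-3/2}$, the total number of choices is at most
$C^k\mu^Na_0^{-5/2}(N-a_0)^{-3/2}$. Division by $\Omega_N$ proves the claim
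for both values of $a_0$.
\end{proof}

Let $a_K$ be the largest area of a cycle in the block $K$, or zero if there is
none. Define the \emph{bulk} as the set of triangles that are not on the
smaller side of any closed cycle. It is one cluster or empty, and every other
cluster has at most $\max_Ka_K$ triangles. Let $H$ be its size and
$\theta_N=\tm H/N$. For a vertex $z$, let $D(z,o)$ count the edges in all
percolation components that contain $z$ or separate it from $o$. This is
increasing in the percolation configuration, and equals $D_K$ for the
configuration $U$ and $z\in K$.

\begin{lemma}\label{est}
\begin{itemize}
\item[(a)] $Q:=\tm{\sum_K\Lambda^{3D_K}a_K^2}\le ZN^{4/3}$. The terms with
$a_K\le\eta N^{2/3}$ have disorder average at most $C\eta^{1/2}N^{4/3}$.
\item[(b)] The mean number of $k$-cycles that avoid $B_r$ and have it on their
smaller side is at most $C^kr^{-1/2}$. The probability that $p$-percolation
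contains such a cycle, of any length, is at most $Zr^{-1/4}$.
\item[(c)] Put $n_0=10^7$. For $p$-percolation and the root vertex $z_0$,
$\av{\tm{\Lambda^{n_0D(z_0,o)}}}$ is bounded in $N$, and
$\tm{\max_{z\in B_r}\Lambda^{16D(z,o)}}\le Zr^{1/10000}$.
\item[(d)] $\tn M^2+\|H\|^2\le ZN^{4/3}$. There is a constant
$\theta=\theta(q,\beta)>3/4$ such that, in probability, $\theta_N\to\theta$
and $\tm{|{\cal C}|}/N\to\theta^2$. Moreover, each colour other than that of
the bulk has density tending to $(1-\theta)/q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Any cycle in a block extends to a spanning lasso, and by planarity the
block has at most three times as many edges as the lasso. With
$\epsilon=\Lambda^9p$ it follows that
\[
Q\le\sum_{Y_0}a(Y_0)^2\epsilon^{k_0}w(Y_0).
\]
Here $w(Y_0)\ge1$ is the average over $o$ of the sum of $\epsilon^{k-k_0}$
over all sequences in Lemma~\ref{count} that start with $Y_0$. There are at
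most $2^k$ ways of splitting $k$, so all sums over $k$ converge. The terms
with $a\le\eta N^{2/3}$ have mean at most $CN\sum a^{-1/2}$, which is the
stated bound. For the terms with $a>N^{2/3}$, the square root of their sum is
at most $\sum a(Y_0)\epsilon^{k_0/2}w(Y_0)$. This has mean at most
$CN\sum_{a>N^{2/3}}a^{-3/2}\le CN^{2/3}$.

(b) Such a cycle has area $a\ge r$, and a uniform root triangle lies on its
smaller side with probability $a/N$. Apply Lemma~\ref{count} with $m=0$. For
the second claim, sum with weights $p^k$ and use Markov's inequality at
dyadic $r$.

(c) Force the edges of the root triangle to be present, at the cost of a
factor $p^{-3}$. Lemma~\ref{count} with $a=1$, divided by the $N$ choices of
the root triangle, then bounds the mean of
$\psi(z_0)=\tm{\Lambda^{n_0D(z_0,o)}}$.

Let $v_r$ count the oriented edges starting in $B_r$. Interchanging the root
with a second oriented edge gives, for any $V$,
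\[
\Big[1_{\{v_{2r}\le V\}}\sum_{z\in B_r}\psi(z)\Big]_{\rm av}\le V\av{\psi(z_0)},
\]
because at most $V$ roots with $v_{2r}\le V$ lie within distance $r$ of a given
vertex. By (\ref{vol}), planarity and Markov's inequality at dyadic $r$, we
get $\sum_{z\in B_r}\psi(z)\le Zr^{21}$. Jensen's inequality finishes the
proof, as $21\cdot16/n_0<10^{-4}$.

(d) The flows on $K$ are generated by at most $|K|$ fundamental cycles. Up to
a common shift, a change in $K$ therefore alters at most $|K|a_K$ spins. Every
cycle of $K$ has one side within the union of the smaller sides of the
fundamental cycles, and this is its smaller side unless $|K|a_K\ge N/2$. So a
change in $K$ alters each of $M$ and $H$ by at most $2|K|a_K$, and
\begin{equation}\label{osc}
|d_KM|,\ |d_KH|\le4|K|a_K .
\end{equation}
The first claim follows from (a) and (\ref{mart}).

As in (b), the disorder-averaged probability that the root triangle lies on
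the smaller side of a closed cycle of area at least $a$ is at most
$Cp^3a^{-1/2}$. Membership of the bulk is thus approximated by a local event.
Locality and (G2) give $\theta_N\to\theta\ge1-Cp^3$. The squared sizes of the
other clusters sum to at most $N\max_K a_K$, whose thermal mean is $o(N^2)$ in
probability. Their colours are independent and uniform, which gives the
remaining claims.
\end{proof}

By Fatou's lemma, the disorder-averaged bounds in (b) and (c) also hold in the
UIPT, with $o$ at infinity and ``smaller'' meaning finite.

\section{Results for Autocorrelation Times}

We first describe the neck of a large baby universe. For $\ell\ge3$, let
$\pi_\ell$ be the probability that the neighbours of the root vertex of the
UIPT form a chordless $\ell$-cycle. Take two independent UIPTs conditioned on
this event, delete their root vertices, and glue along the two cycles,
matching the tips of the root edges. The result is a \emph{neck} $\cN$, with a
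marked cycle $\gamma$, an outer end and an inner end. Denote its law by
$\mathbb P_\ell$.

By Lemma~\ref{est}(b), only finitely many cycles of each length separate the
ends. Let $n(\cN)$ be the number of shortest ones, and define
\begin{equation}\label{nu}
\nu_L(d\cN)=\sum_{\ell=3}^L\frac{3c_0\mu^{2\ell}\pi_\ell^2}{2\ell}\,
\frac{1_{\{\gamma\text{ is shortest}\}}}{n(\cN)}\,\mathbb P_\ell(d\cN),
\qquad\nu=\nu_\infty .
\end{equation}

By Lemma~\ref{est}(c), $p$-percolation on $\cN$ has finite components, and
only finitely many of them separate $\gamma$ from either end. Locality
therefore defines the equilibrium law of $x$ on $\cN$. Each end has one
infinite cluster, and these two clusters may coincide. Let $f$ be the
indicator that they have the same colour. One step of the \emph{neck dynamics}
redraws the closed edges and then, with probability $\theta$, gives the
cluster of the outer end a uniform colour. Let $c(t)$ be the stationary
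autocovariance of $f$, and put
\begin{equation}
\tau_{\cN}=\theta^2\Big(\frac12+\sum_{t\ge1}\frac{c(t)}{c(0)}\Big),\qquad
\kappa=\frac{q\theta}{q-1},\qquad
b=\kappa^2\Big(\frac23\int c(0)^{3/4}d\nu\Big)^{4/3}.
\end{equation}
Finally, let $\vartheta$ be the value of $\tau_{\cN}$ when $\cN$ is drawn with
probability proportional to $c(0)^{3/4}\nu(d\cN)$.

\begin{theorem}
There is an absolute constant $A$ such that the following holds for all
integers $q\ge2$ and all $\beta\ge A\ln q$. We have $0<b<\infty$ and
$\E\vartheta^{3/4}<\infty$, and $\vartheta$ is not almost surely constant. As
$N\to\infty$,
\begin{equation}\label{limit}
\Big(\frac{\chi}{N^{1/3}},\,\tau\Big)\longrightarrow
\left(b\sum_i\Gamma_i^{-4/3},\
\frac{\sum_i\Gamma_i^{-4/3}\vartheta_i}{\sum_i\Gamma_i^{-4/3}}\right)
\end{equation}
in distribution. Here the $\Gamma_i$ form a unit-rate Poisson process on
$(0,\infty)$, and the $\vartheta_i$ are independent copies of $\vartheta$,
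independent of that process. The limiting cumulative distribution of $\tau$ is
(\ref{master}). In particular,
\[
\liminf_{N\to\infty}R(\tau)>0,\qquad\lim_{N\to\infty}R(\chi)=\infty .
\]
\end{theorem}

We locate the large baby universes, analyse the relaxation of each, show that
nothing else contributes, and finally show that different necks relax at
different rates.

\paragraph{The large baby universes.}
Fix an integer $L\ge3$; the factors $Z$ may now depend on it. Call a cycle
\emph{big} if it is chordless, has length at most $L$, and has area at least
$L^{-2}N^{2/3}$. Capping its two sides gives triangulations $T^-$, from the
smaller or inner side, and $T^+$, from the outer side. We root them at the cap
vertices.

\begin{lemma}\label{poisson}
One can select big cycles $\gamma_i$, of areas $a_i$, such that the points
$a_i/N^{2/3}$, marked by the neighbourhoods of the $\gamma_i$, converge to a
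Poisson process of intensity $\xi^{-5/2}d\xi\,\nu_L(d\cN)$ on $\xi\ge L^{-2}$.
Their mutual distances tend to infinity in probability, and every big cycle is
within distance $Z$ of one of them.
\end{lemma}

\begin{proof}
Cutting and capping is a bijection once a vertex of the cycle is marked. The
mean number of chordless $\ell$-cycles of area $a<N/2$ whose capped sides have
a given property is therefore
\begin{equation}\label{palm}
\frac{3N}{\ell}\,\frac{\Omega_{N-a+\ell}\,\Omega_{a+\ell}}{\Omega_N}
\end{equation}
times the probability that two independent uniform triangulations of these
sizes have that property and have chordless $\ell$-cycles around their roots.
Expression (\ref{palm}) is at most $C^\ell Na^{-5/2}$, and also gives an upper
bound for $a=N/2$. For $1\ll a\ll N$ and $a+\ell$ even, it is asymptotic to
$3c_0\mu^{2\ell}Na^{-5/2}/\ell$. This gives the coefficient in (\ref{nu}) and
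allows us to restrict $a/N^{2/3}$ to a bounded interval.

Fix $r$. By convergence of the hulls, with probability tending to one the big
cycles within distance $r$ of a given big cycle are the chordless cycles there
of length at most $L$ that separate its two ends. All other cycles there cut
off a bounded area. Order the big cycles by length, breaking ties at random.
Select $\gamma$ if it comes first among those within distance $r$, and does
not lie on the smaller side of a big cycle at distance greater than $r$.
Selected cycles are more than $r$ apart and have disjoint smaller sides.

To compute the $k$th factorial moment measure, cut and cap $k$ such cycles.
There remain $k$ rooted inner pieces and an outer piece with $k$ roots. The
count is asymptotic to the product of $k$ factors (\ref{palm}). By (G2) the
$2k$ root neighbourhoods are asymptotically independent. By
Lemma~\ref{est}(b) in the outer piece, the non-nesting condition removes a
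mass $O(r^{-1/2})+o(1)$. As $r\to\infty$, the probability of coming first
tends to $1_{\{\gamma\text{ is shortest}\}}/n(\cN)$. The factorial moments
thus converge to those of the stated Poisson process if $r\to\infty$ slowly
enough with $N$.

Finally, in the limit each big cycle belongs to a finite family of big cycles
separating the same ends. The first member of this family is selected with
probability tending to one. Since the mean number of big cycles is bounded,
the last assertion follows.
\end{proof}

By (\ref{palm}), an event of probability $\eta$ for two independent
triangulations occurs for the capped sides of some big cycle with probability
at most $C_L\eta$. We may therefore apply (\ref{vol}) and Lemma~\ref{est} to
all these sides simultaneously.

\paragraph{Relaxation of a neck.}
Let $f_i$ be the indicator that one and the same colour occupies more than
half of each side of $\gamma_i$.

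\begin{lemma}\label{neck}
We have $\tn{f_i}\le Z$, and $\Cov(f_i,P^tf_i)\le Zt^{-7/5}$ for all $t\ge1$.
For fixed $t$, and jointly with Lemma~\ref{poisson}, $\Cov(f_i,P^tf_j)$
converges to $\delta_{ij}c_i(t)$, where $c_i$ belongs to the limiting neck of
$\gamma_i$.
\end{lemma}

\begin{proof}
Drop the index $i$. In $T$, let $B_r$ now denote the ball around $\gamma$ when
$r\le N^{1/100}$, and the whole graph for larger $r$.

\emph{Step 1: local functions.}
Add $\gamma$ to the dominating percolation, at a cost $p^{-L}$. Choose uniform
triangles $o^\pm$ on the two sides, with $o$ being one of them. Let $D^\pm$ be
the maximum of $D(z,o^\pm)$ in $T^\pm$ over the vertices of $B_r$ on that
side.

The component of $\gamma$ has at most $D^++D^-$ edges. Any other component
counted by $D(z,o)$ lies on one side. There it is counted by $D(z,o^\pm)$ or
by $D(z_0,o^\pm)$ with $z_0\in\gamma$, and the latter quantities also count
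the component of $\gamma$. Hence $D(z,o)\le2(D^++D^-)$ for $z\in B_r$.

Let $W_r$ be the maximum of $\Lambda^{D_K}$ over blocks meeting $B_r$.
Lemma~\ref{est}(c) gives $\tm{W_r^4}\le Zr^{1/100}$; for $r>N^{1/100}$ we use
it with radius $N\le r^{100}$. If $|u|\le1$ and $u$ depends only on the flow
in $B_r$, then by Cauchy--Schwarz
\begin{equation}\label{local}
\tn u^2\le\tm{W_r^2\,(u(x)-u(x'))^2}\le Zr^{1/200}\|u\| .
\end{equation}

\emph{Step 2: local approximation.}
We claim that there are functions $u_{t,r}$ of the flow in $B_r$, with values
in $[0,1]$, such that
\begin{equation}\label{approx}
\tm{(P^tf-u_{t,r})^2}\le Z(t+1)r^{-1/4}.
\end{equation}
For $r>N^{1/100}$ take $u_{t,r}=P^tf$. Otherwise we may assume that $r$ is
large and $t\le r^{1/4}$.

Call $\omega$ \emph{regular} if all its components meeting $B_r$ have at most
$\sqrt r$ edges, and no closed cycle avoiding $B_{r/2}$ has that ball on its
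smaller side. In $T^\pm$, with balls around the cap vertex, regularity fails
with probability at most $Zr^{-1/4}$ by Lemma~\ref{est}(b,c). The same holds
in $T$, by Step 1 and because an offending cycle must lie in $T^+$.
Regularity has the following consequence.
\begin{itemize}
\item[$(*)$] For $r/2\le\rho\le r-\sqrt r$, a triangle meeting $B_\rho$ is
outside the bulk exactly when it is on the smaller side of a closed cycle
contained in $B_{\rho+\sqrt r}$.
\end{itemize}

Consider first $t=0$, and work in $T^\pm$. By Lemma~\ref{est}(d), the bulk
occupies more than two thirds of the triangles, except with probability
$ZN^{-4/9}$. If $\omega$ is also regular, the bulk contains a triangle meeting
$B_{r/2+\sqrt r}$, because only components meeting $B_{r/2}$ can separate it
from the root. This gives a local guess for the majority colour: sample the
cap spins and the closed edges in $B_r$ given the other nearby spins, find a
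bulk triangle using $(*)$, and read its colour.

The guess is wrong with probability at most $Zr^{-1/4}$. This remains true
under the Gibbs measure of $T$, since the spin laws on one side in $T$ and in
$T^\pm$ have density ratio at most $e^{C\beta L}$. Let $u_{0,r}$ be the
conditional probability, given the spins, that the guesses on the two sides
agree. It satisfies (\ref{approx}).

For $t\ge1$, run the stationary chain. Couple the event that the $j$th seed
lies in the bulk with a coin of bias $\theta_N$. The coins are independent of
one another, of the initial spins, and of the variables used to draw closed
edges and shifts. At each step there are three possible failures.
\begin{itemize}
\item The coin disagrees with the event. This has probability at most
$\|H\|/N\le ZN^{-1/3}$.
\item The seed lies in a cluster other than the bulk which meets $B_r$. This
has probability at most $Zr^{20}N^{-1/3}$, by (\ref{vol}) and
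Lemma~\ref{est}(a).
\item The closed edges are not regular.
\end{itemize}
Together they have probability at most $Zr^{-1/4}$ per step. Without a
failure, $(*)$ determines the new flow in $B_\rho$ from the old flow in
$B_{\rho+\sqrt r}$ and the auxiliary variables. As $t\sqrt r\le r/2$, this
local rule computes the flow in $B_{r/2}$ at time $t$ from the initial flow in
$B_r$. Apply $u_{0,r/2}$ to its output and average over the auxiliary
variables. This defines $u_{t,r}$, and Jensen's inequality gives
(\ref{approx}).

\emph{Step 3: decay.}
By (\ref{local}) and (\ref{approx}),
$\tn{u_{0,2r}-u_{0,r}}^2\le Zr^{1/200-1/8}$. Summing the seminorms over dyadic
$r$ gives $\tn f\le Z$.

Let $\Pi_\lambda$ be the spectral projection of $1-P$ on $(0,\lambda]$, with
$\lambda\le1/2$. By (\ref{main}),
$\|\Pi_\lambda u\|^2\le\lambda\|u\|_*^2\le\lambda\tn u^2$. Take
$r=\lambda^{-12}$ in (\ref{local}) and (\ref{approx}). For $t\le1/\lambda$
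this gives
\begin{equation}\label{boot}
\|\Pi_\lambda P^tf\|^2\le Z\lambda^{0.94}\big(\|P^tf\|+\lambda\big).
\end{equation}
At $t=0$ we obtain $\|\Pi_\lambda f\|^2\le Z\lambda^{0.94}$, and hence
$\|P^tf\|\le Zt^{-0.47}$ by the spectral theorem. Insert this into
(\ref{boot}) with $t=\lfloor1/\lambda\rfloor$. Since
$(1-\lambda)^{2t}\ge1/16$, we get $\|\Pi_\lambda f\|^2\le Z\lambda^{1.41}$,
which implies the claimed decay.

\emph{Step 4: the limit.}
For fixed $t$ and $r$, the function $u_{t,r}$ is computed from the hulls of
the two sides and from $\theta_N$, by a rule independent of $N$. By the
argument of Step 2, the same rule on $\cN$, with $\theta$ for $\theta_N$,
approximates the neck evolution of $f$ as $r\to\infty$. By locality, the
covariances of these local functions converge to their values on $\cN$, and to
zero for different necks. Letting $N\to\infty$ and then $r\to\infty$ in
(\ref{approx}) finishes the proof.
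\end{proof}

\paragraph{The rest of the graph.}
Put $M_L=\kappa\sum_ia_if_i$.

\begin{lemma}\label{rest}
For every $\eta>0$,
$\displaystyle\lim_{L\to\infty}\limsup_{N\to\infty}
\Pr\big(\|M-M_L\|_*>\eta N^{2/3}\big)=0$.
\end{lemma}

\begin{proof}
Call a block \emph{near} $\gamma_i$ if it lies in the ball of radius $r$
around $\gamma_i$, and \emph{far} if it is near none of them. Write
$d_K(M-M_L)=X_K+X'_K$, where $X_K=1_{\{K\text{ far}\}}d_KM$. We bound the two
contributions to the middle expression in (\ref{main}), letting $N$, $r$ and
$L$ tend to infinity in that order.

A cycle of length at most $L$ splits along chords into at most $L$ chordless
cycles, and area is subadditive under this splitting. So a block with
$|K|\le L$ and $a_K\ge N^{2/3}/L$ meets a big cycle. By Lemma~\ref{poisson},
with probability tending to one every far block has $|K|>L$ or
$a_K<N^{2/3}/L$. Then (\ref{osc}) gives
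\[
\Big\langle\sum_K\Lambda^{D_K}X_K^2\Big\rangle\le16\Lambda^{-L}Q
+16\Big\langle\sum_{a_K<N^{2/3}/L}\Lambda^{3D_K}a_K^2\Big\rangle .
\]
By Lemma~\ref{est}(a), whose bounds do not involve $L$, this is negligible on
the scale $N^{4/3}$ as $L\to\infty$.

It remains to treat $X'_K$ at fixed $L$. Lemmas~\ref{est}(d) and \ref{neck}
give $\tm{\sum_K\Lambda^{2D_K}X_K'^2}\le ZN^{4/3}$, uniformly in $r$. By
Cauchy--Schwarz it is enough to show that $N^{-4/3}\tm{\sum_KX_K'^2}\to0$ in
probability.

The thermal mean of $\sum(d_Kf_i)^2$ over blocks not near $\gamma_i$ is at
most $4\|f_i-u_{0,r/2}\|^2$ plus twice the probability that a block meets
$B_{r/2}$ and leaves $B_r$. Both terms vanish as $r\to\infty$. We are left
with $d_K(M-\kappa a_if_i)$ for the boundedly many possible blocks near
$\gamma_i$.

Resample such a block, which preserves the joint law of the replicas. By
convergence of the hulls, and up to a common shift, this changes boundedly
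many outer spins and shifts all but boundedly many inner spins by one amount.
Lemma~\ref{est}(d) applies to both sides, by the bounded density ratio used in
Step 2 above. So, with probability tending to one both before and after
resampling, the outer majority colour is the overall majority colour, and the
number of inner spins having it is
\[
a_i\big(\theta f_i+(1-\theta)/q+o(1)\big).
\]
Thus the change in $M-\kappa a_if_i$ is $o(a_i)$ in probability. It is always
$O(a_i)$, so its mean square is $o(N^{4/3})$. Up to a constant factor, this
mean square bounds that of the martingale increment.
\end{proof}

\paragraph{Different necks have different times.}

\begin{lemma}\label{nondeg}
For $\nu$-almost every neck, $c(0)>0$ and $\tau_{\cN}>\theta-\theta^2/2$. The
essential infimum of $\tau_{\cN}$ is $\theta-\theta^2/2$.
\end{lemma}

\begin{proof}
Define $S_s$ and $\cE$ on $\cN$ with $o$ at the outer end. The neck dynamics
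has Dirichlet form $\theta\cE$. Therefore
\[
\tau_{\cN}=\theta\zeta-\theta^2/2,\qquad
\zeta=\sup_g\frac{\Cov(f,g)^2}{c(0)\,\cE(g)} .
\]
Let $I$ indicate that the ends belong to the same cluster, and put
$\delta=1-\tm I$. Closing $\gamma$ shows that $\delta>0$. Opening all edges in
a sufficiently large ball shows that $\delta<1$. The average of $f$ over the
shifts is $1/q+(1-1/q)I$, and it follows that
\begin{equation}\label{exact}
\cE(f)=\frac{(q-1)\delta}{q^2},\qquad c(0)=\big(q-(q-1)\delta\big)\cE(f).
\end{equation}
Taking $g=f$ gives $\zeta\ge q-(q-1)\delta>1$. Splitting $f$ into its average
over shifts and the remainder also gives
\begin{equation}\label{upper}
|\Cov(f,g)|\le\sqrt{\cE(f)\cE(g)}+|\Cov(I,g)| .
\end{equation}

Draw $\cN$ from $\mathbb P_3$, cut it along $\gamma$, and insert a tube of $k$
triangular antiprisms, each made of six triangles between two disjoint
3-cycles. Call the result $\cN_k$. By the Markov property in (G2), its law is
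absolutely continuous with respect to $\mathbb P_3$, and hence to $\nu$. It
suffices to prove that $\zeta(\cN_k)\to1$ almost surely.

Closing any of the 3-cycles around the tube disconnects the ends, so
$\tm I\le(1-e^{-3\beta})^k$. To bound $\Cov(I,g)$, take two replicas, and list
the blocks that separate the ends as $K_1,\dots,K_m$, from the outside
inwards. Let $I_j(x)$ indicate that $\omega\cap K_j$ does not separate the
ends. Then $I(x)-I(x')=\sum_jh_j$, where
\[
h_j=\prod_{i<j}I_i(x)\,\big(I_j(x)-I_j(x')\big)\prod_{i>j}I_i(x').
\]
The function $h_j$ has mean zero in $K_j$, does not depend on any flows, and
vanishes unless $K_j$ is exposed. Also $\tm{h_j^2}_U\le2\tm I_U$. The proof of
Lemma~\ref{erase} applies on $\cN_k$, since the erased block is finite and the
shifts preserve the measure on all other blocks. With
$V=\sum_j\Lambda^{|K_j|/2}$, its last assertion gives
\[
\Cov(I,g)^2\le2\tm{V^2I}\,\cE(g)\le2\tm{V^4}^{1/2}\tm I^{1/2}\cE(g).
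\]

Add the two boundary cycles of the tube to the dominating percolation. The
parts of the $K_j$ outside the tube are then counted by the variables
$D(z_0,\infty)$ of the two capped sides. These do not depend on $k$, and
almost surely have the exponential moments of Lemma~\ref{est}(c). The tube has
$O(k)$ vertices, of degree at most six within it, so its component sizes have
tails $(Cp)^n$. Hence $\tm{V^4}$ grows at most polynomially in $k$.

It follows that $\sup_g\Cov(I,g)^2/\cE(g)\to0$. Since $\delta\to1$,
(\ref{exact}) and (\ref{upper}) give $\zeta(\cN_k)\to1$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Since $P$ is positive semidefinite, the decay bound of Lemma~\ref{neck} holds
also for $\Cov(f_i,P^tf_j)$. We may therefore sum the limits in that lemma
over $t$. With Lemma~\ref{poisson} this gives
\begin{equation}\label{sums}
N^{-4/3}\big(\|M_L\|^2,\|M_L\|_*^2\big)\longrightarrow
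\kappa^2\sum_i\xi_i^2\Big(c_i(0),\ \sum_{t\ge0}c_i(t)\Big),
\end{equation}
where $(\xi_i,\cN_i)$ is the Poisson process of Lemma~\ref{poisson}. As
$L\to\infty$, the right side increases to the corresponding sum for the
intensity $\xi^{-5/2}d\xi\,\nu(d\cN)$ on $\xi>0$. That sum is almost surely
finite, by Lemma~\ref{rest} and the bound $\|M\|_*^2\le ZN^{4/3}$. By
Lemma~\ref{rest} again, it is the limit of $N^{-4/3}(\|M\|^2,\|M\|_*^2)$.

The mean number of points with $\kappa^2\xi^2c(0)>y$ is $(b/y)^{3/4}$.
Finiteness of the first sum forces $b<\infty$, and $b>0$ by
Lemma~\ref{nondeg}. By the mapping theorem for Poisson processes, these points
are $b\Gamma_i^{-4/3}$, with independent necks of law proportional to
$c(0)^{3/4}\nu$. Finiteness of the second sum forces
$\E\vartheta^{3/4}<\infty$. Now (\ref{tau}) and Lemma~\ref{est}(d) give
(\ref{limit}). By Lemma~\ref{nondeg}, $\vartheta$ is not constant.

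For fixed $y$, the positive and negative terms of
$\sum_i\Gamma_i^{-4/3}(\vartheta_i-y)$ form independent Poisson processes. The
sum therefore has the law of $m_+^{4/3}G_+-m_-^{4/3}G_-$, where
$m_+=\E(\vartheta-y)_+^{3/4}$, $m_-=\E(y-\vartheta)_+^{3/4}$, and $G_\pm$ are
independent copies of a positive $3/4$-stable variable. Lamperti's formula
\cite{lam} for such a pair, of index $\alpha$, reads
\[
\Pr\big((G_+/G_-)^\alpha\le w\big)=\frac1{\pi\alpha}\arg(1+we^{i\pi\alpha}).
\]
This gives (\ref{master}). The function $F$ is continuous, because $m_\pm$ are
continuous in $y$ and never vanish together.

If $R(\tau)\to0$ along a subsequence, then $\tau/\av\tau\to1$ in probability
there. This is incompatible with a non-constant limit law on $(0,\infty)$.
Lastly, the stable limit has infinite mean, so $\av\chi/N^{1/3}\to\infty$.
Thus $\chi/\av\chi$ has mean one and tends to zero in probability, which
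forces $R(\chi)\to\infty$.
\end{proof}

\section{Conclusions}

At low temperature, the single-cluster autocorrelation time of the
magnetisation on quenched $\Phi^3$ graphs remains random in the thermodynamic
limit, for every $q$. Its master curve is (\ref{master}), and the support of
the limit law begins at $\theta-\theta^2/2$. The law of $\vartheta$ depends on
$q$ and $\beta$. The index $3/4$ does not, since it comes from the exponent
$5/2$ in the number of graphs. The normalised weights in (\ref{limit}) are
Poisson--Dirichlet, and the mean sum of their squares is $1/4$ \cite{py}.
Consequently, whenever $\vartheta$ has finite variance, the limit law has
exactly one quarter of the normalised variance of a single neck.

Janke and Johnston warned against treating non-self-averaging as a test for a
random fixed point. The Theorem strengthens that warning: on these graphs it
is not even a sign of criticality.

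The result has definite limits. The constant $A$ is large and has not been
optimised, and we have no numerical lower bound on $R(\tau)$. We prove
convergence in distribution, not convergence of the disorder moments of
$\tau$. The mechanism does not apply to the energy, since recolouring a baby
universe changes it by a bounded amount. Finally, our estimates need the
closed edges to be strongly subcritical, so a proof of non-self-averaging at
the transition point, where the simulations of \cite{jj} were made, remains
open.

\end{document}
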